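# A short proof of the Madonna–Nikulin theorem on correspondences of a K3 surface with itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a two-dimensional moduli space of sheaves on a K3 surface $X$ of Picard number at most two, with $X$ general for its Picard lattice. Madonna and Nikulin showed that $Y\cong X$ exactly when one of two explicit chains of standard isomorphisms leads from $Y$ to $X$. Their proof rests on a long analysis of discriminant forms by Nikulin. We give a short proof of the full theorem, including Nikulin's criterion, from Mukai's description of $H^2(Y,\mathbb Z)$ and the Torelli theorem. An isomorphism $Y\cong X$ determines a single reflection of $H^2(X,\mathbb Q)$, and the denominators of that reflection determine the chain.

## 1. The theorem

Let $X$ be a complex projective K3 surface. Write $L=H^2(X,\mathbb Z)$ and $H^{2,0}(X)=\mathbb C\omega$. Let $N(X)$ be the Picard lattice, $\rho(X)$ its rank, and $T=N(X)^\perp\subset L$. Call $X$ *general* if the only Hodge isometries of $T$ are $\pm1$.

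Let $u=(n,\ell,m)$ be a primitive Mukai vector with $n>0$, $\ell\in N(X)$ and $\ell^2=2nm$. Let $M(u)$ be the moduli space of sheaves on $X$ with Mukai vector $u$ that are stable for a general polarization. It is a K3 surface. There are four standard isomorphisms, all constructed in §4:

$$
\begin{aligned}
\delta&:M(n,\ell,m)\to M(m,\ell,n) &&(m>0),\\
T_D&:M(n,\ell,m)\to M(n,\ \ell+nD,\ m+\ell\cdot D+nD^2/2) &&(D\in N(X)),\\
\nu(i,j)&:M(n,\ell,m)\to M(i^2n,\ ij\ell,\ j^2m) &&(i,j\ge1,\ \text{both vectors primitive}),\\
\mathrm{Tyu}&:M(n,\ell,\pm1)\to X.
\end{aligned}
$$

Fix a polarization $H$ with $H^2=2rs$, where $r,s\ge1$ and $v=(r,H,s)$ is primitive. Put $Y=M(v)$. Write $H=dh$ with $d\ge1$ and $h$ primitive, and set

$$c=\gcd(r,s),\quad a=r/c,\quad b=s/c,\quad d_a=\gcd(d,a),\quad d_b=\gcd(d,b).$$

Since $v$ is primitive, $\gcd(c,d)=1$. Since $h^2$ is even, it follows that $d^2\mid ab$. As $a$ and $b$ are coprime, $d=d_ad_b$, and $a_1=a/d_a^2$ and $b_1=b/d_b^2$ are integers. With

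$$p=a_1c,\qquad q=b_1c,$$

we have

$$v=(d_a^2p,\ d_ad_bh,\ d_b^2q),\qquad h^2=2pq. \tag{1}$$

For $n\in\{p,q\}$, consider the following condition on a class $\ell\in N(X)$:

$$\ell^2=\pm2n\quad\text{and}\quad \ell=kh+nD\ \text{ for some integer }k\ge1\text{ and some }D\in N(X). \tag{$*_n$}$$

We also recall Nikulin's two series. Let $N\subset N(X)$ be a primitive sublattice of rank two containing $h$. Define $\gamma,\Delta>0$ by $h\cdot N=\gamma\mathbb Z$ and $\det N=-\gamma\Delta$. Let $f$ generate the orthogonal complement of $h$ in $N$. Put $\gamma_a=\gcd(\gamma,a_1)$ and $\gamma_b=\gcd(\gamma,b_1)$. A class $\ell\in N$ belongs to the *$a$-series* if

$$\ell^2=\pm2b_1c,\qquad h\cdot\ell\equiv0 \pmod{\gamma(b_1/\gamma_b)c},\qquad f\cdot\ell\equiv0\pmod{\Delta b_1c}. \tag{2}$$

It belongs to the *$b$-series* if the same holds with $a_1,\gamma_a$ in place of $b_1,\gamma_b$.

**Theorem** (Madonna–Nikulin [MN], Nikulin [N1]).

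**(A)** *Let $X$ be arbitrary. A solution of $(*_p)$ defines an isomorphism*
$$\mathrm{Tyu}\circ T_D\circ\nu(1,k)\circ\nu(d_a,d_b)^{-1}:Y\to X. \tag{3}$$
*A solution of $(*_q)$ defines an isomorphism*
$$\mathrm{Tyu}\circ T_D\circ\nu(1,k)\circ\delta\circ\nu(d_a,d_b)^{-1}:Y\to X. \tag{4}$$

**(B)** *If $X$ is general, $\rho(X)\le2$ and $Y\cong X$, then $(*_p)$ or $(*_q)$ has a solution.*

**(C)** *Let $X$ be arbitrary and $N$ as above. A class $\ell\in N$ belongs to the $a$-series (respectively the $b$-series) if and only if it satisfies $(*_q)$ (respectively $(*_p)$) with $D\in N$. In either case $\gcd(c,d\gamma)=1$.*

Parts (A) and (C) give Theorem 3.2 of [MN]. Parts (A) and (B) give its Theorem 3.3 and Corollary 3.1. The three parts together give Nikulin's criterion, in the form quoted there as Theorem 2.1. Our $h,\ell,k,\Delta$ are called $\widetilde H,\widetilde h_1,d_2,\delta$ in [MN].

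## 2. Earlier proofs and what is new

The difficult part is (B). In [MN] it is deduced from Theorem 4.4 of Nikulin's 52-page paper [N1]. That theorem is proved by computing $N(Y)$ and the identification of the discriminant groups of $N(X)$ and $N(Y)$. One then decides when a compatible isometry exists. This leads to congruences at each prime, with separate cases for the primes dividing $\gamma$ and for the prime $2$. The later account [N2] reviews the result and restates it in terms of binary quadratic equations. I know of no other earlier proof of (B).

Two further developments supply ideas used here.

* Nikulin [N2, N3] regards $H^2(Y,\mathbb Z)$ as a lattice in $H^2(X,\mathbb Q)$. He notes that there are two identifications, differing by the reflection in $H$, and that Tyurin's isomorphisms act as reflections. For general $X$ of any Picard number, he deduces that a self-correspondence acts, up to sign, as a product of reflections. This does not determine the squares or residues of the reflecting classes, so it does not give $(*_n)$ or the chains (3) and (4).
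* A reflection in a primitive class of square $\pm2n$ in an even unimodular lattice is integral exactly on a sublattice with cyclic quotient of order $n$. This is used by Buskin [B, §3], in a section he credits to Markman, and by Huybrechts [H2, §1.2]. Formula (6) below is the dual statement. Our map $\alpha$ is the usual normalization by $\exp(-c_1/\mathrm{rk})$, which also appears in [B].

**The main new contribution is the proof of (B) in §5.** Of the two identifications, we choose the one for which the given isomorphism has determinant $-1$. When $\rho(X)\le2$, it is then a single reflection $\sigma_\ell$. Computing the cyclic group $(L+\sigma_\ell L)/L$ in two ways gives $(*_n)$ at once. The proof uses no discriminant forms, no computation of $N(Y)$ and no analysis at individual primes. It also explains the two series: they correspond to the two signs of a determinant.

The other steps become shorter too. One formula replaces the period computation for $\nu(i,j)$ in [MN]. Part (C) is proved in an arbitrary basis $h,w$ of $N$, without the classification of pairs $h\in N$ from [N1]. The assembly of the chain in (A) is the same as in [MN]. Finally, §7 shows that under the hypotheses of (B), *every* isomorphism $Y\to X$ has the form (3) or (4).

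## 3. What we use

The Mukai lattice is $\mathbb Z\oplus L\oplus\mathbb Z$ with the pairing

$$\langle(x,\lambda,y),(x',\lambda',y')\rangle=\lambda\cdot\lambda'-xy'-yx'.$$

We quote two theorems. Both are also used in [MN] and [N1].

**Mukai's theorem** ([Mu, Theorems 1.4 and 1.5]; see [H1, Chapter 10] for an account including nonemptiness). *For $u$ as in §1, $M(u)$ is a K3 surface, and there is a natural Hodge isometry $H^2(M(u),\mathbb Z)\cong u^\perp/\mathbb Zu$. The $(2,0)$-part of the right side is spanned by $(0,\omega,0)$.*

**Torelli theorem** ([PS]; [H1, Chapter 7]). *Two projective K3 surfaces are isomorphic if and only if their lattices $H^2(-,\mathbb Z)$ are Hodge isometric.*

In particular, up to isomorphism $M(u)$ does not depend on the general polarization.

For $\ell\in L$ with $\ell^2\ne0$, let

$$\sigma_\ell(\lambda)=\lambda-\frac{2\,\lambda\cdot\ell}{\ell^2}\,\ell$$

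be the reflection of $L_{\mathbb Q}$ in $\ell$. We need three elementary facts.

**(E1)** A form-preserving homomorphism between unimodular lattices of equal rank is bijective. Indeed, its determinant has square $1$.

**(E2)** If $\ell\in N(X)$ is primitive, then $\ell\cdot L=\mathbb Z$, and $\ell/e$ has order $|e|$ in $L_{\mathbb Q}/L$ for every integer $e\neq0$. Indeed, $\ell$ is primitive in $L$, and $L$ is unimodular.

**(E3)** An isometry $\sigma$ of determinant $-1$ of a nondegenerate rational quadratic space of dimension at most two is a reflection. This is clear in dimension one. In dimension two, $\sigma^{-1}$ is the adjoint of $\sigma$, so
$$\operatorname{tr}\sigma=\operatorname{tr}\sigma^{-1}=\operatorname{tr}\sigma/\det\sigma=-\operatorname{tr}\sigma.$$
Thus the eigenvalues are $1$ and $-1$. The two eigenlines are orthogonal, hence non-isotropic.

## 4. The four isomorphisms and the proof of (A)

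Each lattice map below preserves the period. Each $u^\perp/\mathbb Zu$ is unimodular of rank $22$. By (E1) and the two quoted theorems, it therefore suffices to write down form-preserving maps. Let $u=(n,\ell,m)$.

**The isomorphism $\delta$.** Use the isometry $(x,\lambda,y)\mapsto(y,\lambda,x)$ of the Mukai lattice.

**The isomorphism $T_D$.** Use the isometry
$$(x,\lambda,y)\mapsto(x,\ \lambda+xD,\ y+\lambda\cdot D+xD^2/2)$$
of the Mukai lattice. It is induced by $\mathcal E\mapsto\mathcal E\otimes\mathcal O(D)$, which preserves stability for a general polarization.

**The isomorphism $\mathrm{Tyu}$.** Suppose $m=\varepsilon=\pm1$. The map
$$\tau(\lambda)=(\varepsilon\,\lambda\cdot\ell,\ \lambda,\ 0)$$
sends $L$ into $u^\perp$ and preserves the form. Hence it induces a Hodge isometry $L\cong u^\perp/\mathbb Zu$.

**The isomorphism $\nu(i,j)$.** Suppose $u'=(i^2n,ij\ell,j^2m)$ is primitive. Then $\gcd(i,jm)=\gcd(j,in)=1$. The rational isometry
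$$(x,\lambda,y)\mapsto(jx/i,\ \lambda,\ iy/j)$$
sends $u'$ to $ij\,u$. If $(x,\lambda,y)\in u'^\perp$, then
$$ij\,\lambda\cdot\ell=j^2mx+i^2ny,$$
so $i\mid x$ and $j\mid y$. Thus the isometry sends $u'^\perp$ into $u^\perp$, and it induces a Hodge isometry $u'^\perp/\mathbb Zu'\cong u^\perp/\mathbb Zu$.

As in [MN], the existence of $\delta$, $\nu$ and $\mathrm{Tyu}$ in full generality comes from the Torelli theorem. Under extra hypotheses, Tyurin [T1, T2] constructed $\delta$ and $\mathrm{Tyu}$ geometrically. The next proof uses only the sources and targets of the arrows, so his maps can be used wherever they are defined.

**Proof of (A).** Let $(n,m)=(p,q)$ in case (3), and $(n,m)=(q,p)$ in case (4). By (1), $\nu(d_a,d_b)^{-1}$ maps $Y$ to $M(p,h,q)$. After applying $\delta$ in case (4), we reach $M(n,h,m)$.

Let $\ell=kh+nD$ with $\ell^2=2\varepsilon n$ and $\varepsilon=\pm1$. The isometry $T_D$ sends the isotropic vector $(n,kh,k^2m)$ to an isotropic vector $(n,\ell,t)$. Then $2nt=\ell^2$, so $t=\varepsilon$. The vector $(n,\ell,\varepsilon)$ is primitive, and hence so is $(n,kh,k^2m)$. Therefore all the isomorphisms in

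$$M(n,h,m)\xrightarrow{\ \nu(1,k)\ }M(n,kh,k^2m)\xrightarrow{\ T_D\ }M(n,\ell,\varepsilon)\xrightarrow{\ \mathrm{Tyu}\ }X$$

are defined. ∎

## 5. Proof of (B)

Put $u=(p,h,q)$. By (1) and §4, $M(u)\cong Y\cong X$.

**Step 1. Two copies of $u^\perp/\mathbb Zu$ in $L_{\mathbb Q}$.** The lattice $u^\perp$ consists of the triples $(x,\lambda,y)$ with $\lambda\cdot h=qx+py$. On it define

$$\alpha(x,\lambda,y)=\lambda-\frac xp\,h,\qquad \beta(x,\lambda,y)=\lambda-\frac yq\,h.$$

Both maps kill $u$ and send $(0,\omega,0)$ to $\omega$. Using $h^2=2pq$, we find

$$\Big(\lambda-\frac xp h\Big)^2=\lambda^2-2xy,\qquad
\sigma_h\Big(\lambda-\frac xp h\Big)=\lambda-\frac{qx+py}{pq}\,h+\frac xp\,h=\lambda-\frac yq\,h.$$

So $\alpha$ and $\beta=\sigma_h\alpha$ embed $u^\perp/\mathbb Zu$ isometrically in $L_{\mathbb Q}$. Call their images $A$ and $B$. Since $h\cdot L=\mathbb Z$, every pair of integers $x,y$ occurs in $u^\perp$. Hence

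$$L+A=L+\mathbb Z\frac hp,\qquad L+B=L+\mathbb Z\frac hq. \tag{5}$$

**Step 2. One of the two copies is a mirror image of $L$.** An isomorphism $X\cong M(u)$ gives a Hodge isometry $L\to u^\perp/\mathbb Zu$. Composing with $\alpha$, we get an isometry $g$ of $L_{\mathbb Q}$ with $g(L)=A$ and $g(\mathbb C\omega)=\mathbb C\omega$. It preserves $N(X)_{\mathbb Q}=\omega^\perp\cap L_{\mathbb Q}$, and so it preserves $T_{\mathbb Q}$. As $t=\alpha(0,t,0)$ for $t\in T$, we have

$$g(T)=A\cap T_{\mathbb Q}\supseteq T.$$

The lattices $g(T)$ and $T$ have the same nonzero determinant, so they are equal. Since $X$ is general, $g|_T=\pm1$. Replacing $g$ by $-g$ if necessary, we may assume $g|_T=1$.

The isometries $g$ and $\sigma_hg$ are both the identity on $T$, and they have opposite determinants. Apply (E3) on $N(X)_{\mathbb Q}$ to the one with determinant $-1$. It equals $\sigma_\ell$ for some primitive $\ell\in N(X)$ with $\ell^2=2e\neq0$. Since $g(L)=A$ and $\sigma_hg(L)=B$, we conclude that

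$$\sigma_\ell(L)=A\quad\text{or}\quad\sigma_\ell(L)=B.$$

**Step 3. Compare denominators.** We have $\sigma_\ell(\lambda)=\lambda-(\lambda\cdot\ell)\,\ell/e$ and $\ell\cdot L=\mathbb Z$. Therefore

$$L+\sigma_\ell(L)=L+\mathbb Z\frac\ell e. \tag{6}$$

By (5) and (6), $\ell/e$ and $h/n$ generate the same subgroup of $L_{\mathbb Q}/L$, where $n=p$ in the first case and $n=q$ in the second. Their orders are $|e|$ and $n$ by (E2). So $e=\pm n$, that is, $\ell^2=\pm2n$.

It also follows that $\ell/n=kh/n+D$ for some integer $k\ge1$ and some $D\in L$. This $D$ lies in $L\cap N(X)_{\mathbb Q}=N(X)$. Thus $\ell$ satisfies $(*_n)$. ∎

## 6. Proof of (C)

Complete $h$ to a basis $h,w$ of $N$. Then $\gamma=\gcd(h^2,h\cdot w)$. Choosing the sign of $f$ suitably, we have

$$f=\frac{(h\cdot w)\,h-(h^2)\,w}{\gamma},\qquad f\cdot w=-\frac{\det N}{\gamma}=\Delta.$$

For $\ell=xh+yw$ this gives $f\cdot\ell=\Delta y$. Hence

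$$f\cdot\ell\equiv0\pmod{\Delta n}\iff n\mid y\iff\ell\in\mathbb Zh+nN.$$

In an expression $\ell=kh+nD$, we can make $k$ positive by replacing $(k,D)$ with $(k+tn,D-th)$ for large $t$. So the first and third conditions in (2) are together equivalent to $(*_q)$ with $D\in N$.

It remains to show that $(*_q)$ with $D\in N$ implies $\gcd(c,d\gamma)=1$ and the middle condition in (2). We have

$$\pm1=\frac{\ell^2}{2q}=k^2p+k\,h\cdot D+q\,\frac{D^2}{2}.$$

Since $c$ divides $p$ and $q$, and $\gamma$ divides $h\cdot D$, we get $\gcd(c,\gamma)=1$. Hence $\gcd(c,d\gamma)=1$. Also $\gcd(\gamma,q)=\gamma_b$, so the modulus $\gamma(b_1/\gamma_b)c$ equals $\operatorname{lcm}(\gamma,q)$. The number $h\cdot\ell=q(2kp+h\cdot D)$ is divisible by $q$, and it is divisible by $\gamma$ because $\ell\in N$. This proves the middle condition.

For the $b$-series, exchange $a$ with $b$ and $p$ with $q$. ∎

This completes the proof of the Theorem.

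## 7. Complement: every isomorphism arises in this way

This section is not needed for the Theorem. It uses the precise form of the Torelli theorem [H1, Chapters 7 and 8]. Let $\varphi:H^2(S,\mathbb Z)\to H^2(S',\mathbb Z)$ be a Hodge isometry between projective K3 surfaces. Let $W$ be the group generated by the reflections in the classes of square $-2$ in $N(S')$. Then there is a unique isomorphism $[\varphi]:S\to S'$ whose action on cohomology lies in $\pm W\varphi$.

Uniqueness gives $[\varphi\psi]=[\varphi][\psi]$, and $[\pm F_*]=F$ for any isomorphism $F$. Normalize the four standard isomorphisms by applying $[\,\cdot\,]$ to the isometries of §4, inverted in the cases of $\nu$ and $\mathrm{Tyu}$.

**Proposition.** *If $X$ is general and $\rho(X)\le2$, then every isomorphism $Y\to X$ equals (3) or (4) for suitable $k$ and $D$.*

**Proof.** For $u=(n,\ell,m)$, define $\pi_u(x,\lambda,y)=\lambda-x\ell/n$ on $u^\perp/\mathbb Zu$. Substituting the formulas of §4 shows that the isometries defining $\nu$ and $T_D$ commute with the maps $\pi$. It also gives

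$$\pi_{(p,h,q)}=\alpha,\qquad \pi_{(q,h,p)}\circ\delta=\beta,\qquad \pi_{(n,\ell,\varepsilon)}\circ\tau=\sigma_\ell. \tag{7}$$

Write the given isomorphism as $F\circ\nu(d_a,d_b)^{-1}$, with $F:M(p,h,q)\to X$. Run §5 with $g=\pm\alpha F_*^{-1}$. We obtain a solution $\ell,k,D$ of $(*_p)$ with $\sigma_\ell F_*=\pm\alpha$, or a solution of $(*_q)$ with $\sigma_\ell F_*=\pm\beta$.

Let $\Phi$ be the composite of the isometries defining $\mathrm{Tyu}\circ T_D\circ\nu(1,k)$ in the first case, and $\mathrm{Tyu}\circ T_D\circ\nu(1,k)\circ\delta$ in the second. By (7), $\sigma_\ell\Phi$ equals $\alpha$ in the first case and $\beta$ in the second. Hence $\Phi=\pm F_*$, and $[\Phi]=F$. ∎

## References

[B] N. Buskin, *Every rational Hodge isometry between two K3 surfaces is algebraic*, J. Reine Angew. Math. 755 (2019); arXiv:1510.02852.

[H1] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

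[H2] D. Huybrechts, *Motives of isogenous K3 surfaces*, Comment. Math. Helv. 94 (2019); arXiv:1705.04063.

[MN] C. G. Madonna and V. V. Nikulin, *On correspondences of a K3 surface with itself. IV*, arXiv:math/0606289. Incorporated in *Explicit correspondences of a K3 surface with itself*, Izv. Math. 72 (2008), 497–508. Theorem numbers refer to the arXiv paper.

[Mu] S. Mukai, *On the moduli space of bundles on K3 surfaces. I*, in: Vector Bundles on Algebraic Varieties, Tata Inst. Fund. Res. Stud. Math. 11 (1987), 341–413.

[N1] V. V. Nikulin, *On correspondences of a K3 surface with itself. II*, Contemp. Math. 422 (2007), 121–172; arXiv:math/0309348.

[N2] V. V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves*, in: Algebra, Arithmetic, and Geometry: In Honor of Yu. I. Manin, Vol. II, Birkhäuser, 2009; see arXiv:math/0609233.

[N3] V. V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves and arithmetic hyperbolic reflection groups*, Proc. Steklov Inst. Math. 273 (2011), 229–237; arXiv:0810.2945.

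[PS] I. I. Piatetski-Shapiro and I. R. Shafarevich, *A Torelli theorem for algebraic surfaces of type K3*, Math. USSR Izv. 5 (1971), 547–588.

[T1] A. N. Tyurin, *Cycles, curves and vector bundles on an algebraic surface*, Duke Math. J. 54 (1987), 1–26.

[T2] A. N. Tyurin, *Special 0-cycles on a polarized K3 surface*, Math. USSR Izv. 30 (1988), 123–143.
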